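\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Beeping a Maximal Independent Set Deterministically\\ Takes Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized algorithms find a maximal independent set (MIS) in polylogarithmic time even when nodes can only beep and listen. We show that randomness is essential for this. Every deterministic algorithm needs at least $(n-1)/2$ rounds, even if the nodes are numbered $1,\dots,n$, start together, and can listen while beeping. Giving each node its own round is therefore optimal within a factor of two. In radio networks with collision detection and unbounded messages, the bound is $(n-1)/4$. To our knowledge, no superlogarithmic lower bound was known in either model.

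We then consider two ways of making the task easier. If a node only has to be within distance $\beta\le\log n/(4\log\log n)$ of the independent set, the deterministic complexity is $n^{\Theta(1/\beta)}$. If a listener can count up to $k$ beeping neighbors, the deterministic complexity of MIS on graphs of maximum degree $\Delta$ is $1+\Delta/k$, up to polylogarithmic factors.

\medskip\noindent\textbf{Keywords:} Maximal Independent Set, Beeps, Radio Networks, Deterministic Algorithms, Lower Bounds
\end{abstract}

\section{Introduction}

A set of nodes is a maximal independent set (MIS) if it contains no edge and every other node has a neighbor in it. Selecting such a set is the basic form of local symmetry breaking. It is used to choose cluster heads in wireless networks, and a variant of it is solved by cells in the developing nervous system of the fly~\cite{science}.

We study this problem in the beeping model of Cornejo and Kuhn~\cite{CK}. In every round a node beeps or listens, and a listener learns only whether some neighbor beeped. Afek, Alon, Bar-Joseph, Cornejo, Haeupler and Kuhn~\cite{AABCHK} asked what must be added to this model for an MIS to be found quickly. They proved that nodes with no knowledge of the network, woken by an adversary, need $\Omega(\sqrt{n/\log n})$ rounds to converge locally. They also gave four mild relaxations, each of which permits $O(\log^2n)$ or $O(\log^3n)$ rounds.

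All four algorithms are randomized. Anonymous nodes have no other way to break symmetry, but nodes with identifiers might. Does a fast deterministic algorithm exist? For message passing this was Linial's question, and Rozho\v{n} and Ghaffari~\cite{RG} answered it positively. With beeps, identifiers are known to replace coins for leader election~\cite{DBB} and for MIS in growth-bounded graphs~\cite{SW}. In general graphs of maximum degree $\Delta$, however, the best published bound is $\Delta^2\log^{O(1)}n$~\cite{GKKM}, and no lower bound excluded polylogarithmic time.

We show that the answer is negative, and we determine the deterministic complexity. The main result is that $(n-1)/2$ rounds are necessary. This holds when the identifiers are exactly $1,\dots,n$ and all four relaxations of~\cite{AABCHK} are granted together. In that setting $n-1$ rounds suffice, since the nodes can take turns. The same proof gives $(n-1)/4$ rounds for radio networks with collision detection and messages of any size. Both models thus have an exponential gap between randomized and deterministic MIS algorithms.

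The proof uses graphs in which the nodes sit on a binary tree and are adjacent when neither lies above the other. Among the nodes at the leaves, the leftmost and the rightmost beeping ones drown out all the rest. An adversary can therefore answer a round by fixing the positions of just two nodes. Every other node remains free to be placed later, wherever the algorithm has failed to cover.

Next we relax the problem. A $\beta$-ruling set is an independent set that has a member within distance $\beta$ of every node. A different adversary shows that a fast deterministic algorithm cannot even find a \emph{large} independent set in a sparse graph. It follows that $\beta$-ruling sets take $n^{\Theta(1/\beta)}$ rounds, and that the smallest radius attainable in polylogarithmic time is $\Theta(\log n/\log\log n)$.

Finally we strengthen the channel, letting a listener count beeping neighbors up to a threshold $k$. Our lower bound becomes $\Delta/(2k)$, and we give an algorithm that matches it up to polylogarithmic factors for every $k$. For $k=1$ this improves the quadratic bound above, and for $k\ge\Delta$ it takes polylogarithmic time. What deterministic beeping lacks is therefore the ability to count. Table~\ref{tab} lists the results.

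\begin{table}[ht]
\centering
\caption{Deterministic round complexity with identifiers $1,\dots,n$. The third row is for constant $k$ and $\beta\le\log n/(4\log\log n)$. The last row also holds for identifiers of size $n^{O(1)}$.}
\label{tab}
\smallskip
\begin{tabular}{c|l|c|c}
Section & Problem and channel & Lower bound & Upper bound\\ \hline
\ref{sec:linear} & MIS, beeps & $(n-1)/2$ & $n-1$ (trivial)\\
\ref{sec:linear} & MIS, radio with collision detection & $(n-1)/4$ & $n-1$ (trivial)\\
\ref{sec:ruling} & $\beta$-ruling set, threshold $k$ & $\Omega(n^{1/(4\beta)})$ & $O(\beta n^{1/\beta})$ (after \cite{AGLP,SEW,BBO})\\
\ref{sec:linear}, \ref{sec:alg} & MIS, threshold $k$ & $\Delta/(2k)$ & $(1+\Delta/k)\log^{O(1)}n$
\end{tabular}
\end{table}

\section{Related Work}

With reliable messages, the algorithms of Luby~\cite{Luby} and of Alon, Babai and Itai~\cite{ABI} find an MIS in $O(\log n)$ rounds with high probability. Deterministic polylogarithmic time was first reached through network decomposition~\cite{RG}. Faour, Ghaffari, Grunau, Kuhn and Rozho\v{n}~\cite{FGGKR}, extending work of Ghaffari and Kuhn~\cite{GK}, reached it directly by local rounding, also with short messages. Lower bounds for message passing therefore cannot yield more than polylogarithmic bounds for beeps.

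For randomized beeping with sender-side collision detection, Jeavons, Scott and Xu~\cite{JSX} improved the bounds of~\cite{science,AABCHK} to $O(\log n)$. On the deterministic side, Schneider and Wattenhofer~\cite{SW} obtained $O(\log n)$ rounds on growth-bounded graphs. For general graphs, Beauquier, Burman, Dufoulon and Kutten~\cite{BBDK} obtained $O(\Delta^2\log n+\Delta^3)$ rounds. Garncarek, Kowalski, Kutten and Mosteiro~\cite{GKKM} reduced this to $\Delta^2\log^{O(1)}n$. They pointed out the contrast between such bounds and the polylogarithmic randomized ones.

Polynomial lower bounds are known for simulating message passing with beeps~\cite{Davies,GKKM}. They rest on the number of bits a node must receive, and they apply to randomized algorithms as well, so they cannot extend to MIS. Exponential gaps between determinism and randomization go back to the study of radio broadcast \emph{without} collision detection~\cite{BGI,KP}. There the adversary exploits the fact that a collision sounds like silence. Ours must work when the two are distinguishable.

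Ruling sets were introduced by Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP}. Trade-offs between radius and time appear in~\cite{SEW,BBO}, and the upper bound in Section~\ref{sec:ruling} is a beeping version of these. The algorithm of Section~\ref{sec:alg} adapts the local rounding of~\cite{GK,FGGKR}, together with Kuhn's defective coloring by polynomials~\cite{Kuhn}. Our contribution there is to carry out the rounding with nothing but approximate neighborhood counts, and to obtain those counts from beeps.

\section{Model}

The network is an undirected graph $G=(V,E)$ with $n$ nodes. We write $\Gamma(v)$ for the set of neighbors of $v$, $\deg(v)$ for their number, and $[m]$ for $\{1,\dots,m\}$. Logarithms are binary. Nodes are named by their identifiers, so $V\subseteq[N]$ for some $N\ge2$. A node knows its identifier and $N$, but nothing about the edges. All nodes start in round $1$, and local computation is free.

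We use two channels, each with a known integer threshold $k\ge1$. Algorithms are given for the first and lower bounds for the second.
\begin{itemize}
\item In the \emph{$k$-counting model} a node either beeps or listens in each round. A listener with $m$ beeping neighbors learns $\min\{m,k\}$, and a beeping node learns nothing. The case $k=1$ is the beeping model.
\item In the \emph{$k$-collision model} a node may transmit an arbitrary message in each round. Every node receives feedback, whether or not it transmits. If fewer than $k$ of its neighbors transmit, it receives the possibly empty list of their identifiers and messages. Otherwise it receives only the symbol \emph{noise}.
\end{itemize}
The second model simulates the first. For $k=1$ it is beeping with sender-side collision detection. For $k=2$ it simulates radio networks with collision detection.

The \emph{history} of a node is the sequence of feedback it has received. A deterministic algorithm maps an identifier and a history to an action and a current output. It solves a problem in $T$ rounds if the outputs after round $T$ form a solution on every admissible graph. The lower bounds do not require termination, so they also cover algorithms that merely stabilize. In all lower bounds $V=[n]$, and the algorithm may depend on $n$ and on any stated degree bound.

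\section{A Linear Lower Bound}\label{sec:linear}

When $V=[n]$, an MIS is easy to find. Node $i$ joins if it has heard no beep before round $i$, and then it beeps in round $i$. Node $n$ need not beep, so this takes $n-1$ rounds. In this section we show that little more can be achieved.

For binary strings $p$ and $z$, write $p\prec z$ if they differ at some index present in both, and $p$ has a $0$ at the first such index. Say that $p$ and $z$ \emph{branch} if $p\prec z$ or $z\prec p$. Two strings fail to branch exactly when one is a prefix of the other. On strings of equal length, $\prec$ is the lexicographic order, and $\preceq$ also allows equality. The adversary relies on the following fact.

\begin{proposition}\label{prop:order}
Let $a\preceq z\preceq b$ be strings of length $t\ge1$, where $a$ ends in $0$ and $b$ ends in $1$. Let $p$ be a string of length at most $t$.
\begin{enumerate}
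\item[(a)] If $p\prec z$, or if $p=z$ and $z$ ends in $0$, then $p\prec b$.
\item[(b)] If $z\prec p$, or if $p=z$ and $z$ ends in $1$, then $a\prec p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z'$ and $b'$ be the prefixes of $z$ and $b$ of length $|p|$, so that $z'\preceq b'$. If $p\prec z$, then $p\prec z'\preceq b'$, and hence $p\prec b$. If $p=z$ ends in $0$, then $z\ne b$, so again $p\prec b$. Part (b) is symmetric.
\end{proof}

Fix a deterministic algorithm in the $k$-collision model. A \emph{$t$-placement} consists of a set of \emph{exposed} nodes, each with a \emph{position} that is a binary string of length at most $t$. The other nodes of $[n]$ are \emph{hidden}. A \emph{completion} of the placement gives each hidden node a position of length exactly $t$, and chooses a graph on $[n]$ subject to one rule:
\begin{quote}
Two nodes, at least one of which is exposed, are adjacent if and only if their positions branch.
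\end{quote}
Positions need not be distinct, and edges between hidden nodes are arbitrary.

A $t$-placement is \emph{masking} if, in every completion and in each of the first $t$ rounds, every node with a transmitting hidden neighbor also has at least $k$ transmitting exposed neighbors.

\begin{lemma}\label{lem:history}
Fix a masking $t$-placement. After $t$ rounds, an exposed node has the same history in all completions. A hidden node has the same history in all completions that give it the same position.
\end{lemma}

\begin{proof}
Take two completions, and consider the nodes that have the same position in both. These include all exposed nodes. Suppose that their histories agree after $s<t$ rounds. Then the exposed nodes act identically in round $s+1$. Each node $v$ under consideration has the same exposed neighbors in both graphs. If at least $k$ of them transmit, $v$ receives noise in both. Otherwise no hidden neighbor of $v$ transmits in either graph, since the placement is masking, and $v$ receives the same list in both. The lemma follows by induction.
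\end{proof}

The next lemma is the heart of the argument. A round costs the adversary only $2k$ nodes, however much the hidden nodes have learned about their own positions.

\begin{lemma}\label{lem:step}
Every masking $t$-placement extends to a masking $(t+1)$-placement with at most $2k$ additional exposed nodes.
\end{lemma}

\begin{proof}
For a hidden node $y$ and a string $z\in\{0,1\}^t$, call the pair $(y,z)$ \emph{loud} if $y$ transmits in round $t+1$ when its position is $z$. This is well defined by Lemma~\ref{lem:history}. A loud pair is \emph{available} as long as its node has not been exposed. Perform the following $2k$ steps, skipping a step if no pair is available.
\begin{itemize}
\item Repeat $k$ times: take an available pair $(y,z)$ with $z$ smallest, and expose $y$ at $z0$.
\item Repeat $k$ times: take an available pair $(y,z)$ with $z$ largest, and expose $y$ at $z1$.
\end{itemize}

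Consider any completion of the resulting $(t+1)$-placement. Delete the last bit from the position of every node that was hidden before these steps. The previously exposed nodes have positions of length at most $t$, so the deletion does not change which positions branch from theirs. The same graph is therefore a completion of the old placement. This gives the masking condition for rounds $1,\dots,t$. It also shows that a previously hidden node $y$ with position $zc$, where $c\in\{0,1\}$, transmits in round $t+1$ exactly when $(y,z)$ is loud. In particular, all newly exposed nodes transmit.

Now suppose that a node $y$ that is still hidden transmits in round $t+1$, and let its position be $zc$. The pair $(y,z)$ was available throughout, so no step was skipped. Let $a_1,\dots,a_k$ be the positions assigned in the first $k$ steps and $b_1,\dots,b_k$ those assigned in the last $k$. Each $a_i$ ends in $0$, each $b_i$ ends in $1$, and the extremal choices give
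\[
a_i\preceq zc\preceq b_i\qquad\text{for all }i\in[k].
\]
Let $v$ be a neighbor of $y$, with position $p$. If $v$ is exposed, then $p$ branches from $zc$. If $v$ is hidden, then $p$ has length $t+1$, so it equals $zc$ or branches from it. By Proposition~\ref{prop:order}, either $p\prec b_i$ for all $i$, or $a_i\prec p$ for all $i$. In both cases $v$ has $k$ transmitting exposed neighbors.
\end{proof}

\begin{theorem}\label{thm:main}
Every deterministic algorithm in the $k$-collision model that computes an MIS on all graphs with node set $[n]$ needs at least $(n-1)/(2k)$ rounds.
\end{theorem}

\begin{proof}
Suppose that the algorithm takes $T$ rounds, where $2kT\le n-2$. The $0$-placement with no exposed nodes is masking. Applying Lemma~\ref{lem:step} $T$ times gives a masking $T$-placement with at least two hidden nodes.

By Lemma~\ref{lem:history}, the set $I$ of exposed nodes that join the MIS is the same in all completions. Since $I$ is independent, no two of its positions branch. They are therefore all prefixes of one string $z$ of length $T$.

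Give every hidden node the position $z$, and put no edges between hidden nodes. Then no hidden node has a neighbor in the output, so by maximality all hidden nodes join. Now add an edge between two hidden nodes. This is another completion with the same positions, so by Lemma~\ref{lem:history} both endpoints still join. The output is not independent, a contradiction.
\end{proof}

\begin{corollary}\label{cor:degree}
For every $\Delta\le n-1$, computing an MIS deterministically on $n$-node graphs of maximum degree at most $\Delta$ takes at least $\Delta/(2k)$ rounds in the $k$-collision model.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the nodes $1,\dots,\Delta+1$, leaving all other nodes isolated.
\end{proof}

The hard graphs are very simple. The proof uses correctness only on completions in which the hidden nodes share one position and span at most one edge. These graphs are cographs, that is, they are built from single nodes by disjoint unions and complete joins. They can also be made connected. Expose two nodes at positions $0$ and $1$ before the first round, and make all later positions one bit longer. The resulting graphs have diameter at most two, and the bound becomes $(n-3)/(2k)$.

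\subsection{Few Random Bits Do Not Help}

The same adversary defeats many algorithms on a single graph. As a result, polylogarithmic time requires $(1-o(1))\log n$ random bits, even if they are shared and any positive probability of success is accepted.

\begin{corollary}
Suppose that the only randomness of an algorithm in the $k$-collision model is a shared seed of $\rho$ bits. If on every graph on $[n]$ some seed gives an MIS after $T$ rounds, then $2^\rho(2kT+2)>n$.
\end{corollary}

\begin{proof}
Suppose not. Run the algorithm for all seeds in succession, and apply Lemma~\ref{lem:step} to these $2^\rho T$ rounds. At least $2\cdot2^\rho$ nodes stay hidden, so each seed can be given its own pair of them.

A seed that selects two adjacent exposed nodes fails in every completion. For every other seed, put its pair at a string that extends the positions of all exposed nodes it selects. Place the remaining nodes arbitrarily. By Lemma~\ref{lem:history}, all outputs are now fixed. Join the two nodes of a pair exactly when their seed selects both, and add no other edges between hidden nodes. On this graph every seed violates independence or maximality.
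\end{proof}

\section{Ruling Sets and Large Independent Sets}\label{sec:ruling}

In a graph of diameter two, any single node is a $2$-ruling set. One might therefore hope that a slightly larger radius avoids the lower bound. We show that it does not, by an adversary that builds a sparse graph on which the algorithm selects very few nodes.

\begin{lemma}\label{lem:classes}
Let $r\ge2$, $d\ge1$ and $T\ge0$ be integers, let $n\le(k+1)r^d$, and let $\Delta=k(T+dr)+3$. Suppose that a deterministic algorithm in the $k$-collision model outputs an independent set after $T$ rounds on every connected graph on $[n]$ of maximum degree at most $\Delta$. Then on one such graph it selects at most $(k+1)\binom{T+d}{d}$ nodes.
\end{lemma}

\begin{proof}
After round $t$ the adversary holds a graph $G_t$ and a partition of $[n]$ into \emph{classes}. Each class has a level $\ell\in\{0,\dots,d\}$ and at most $s_\ell=(k+1)r^\ell$ nodes. An \emph{extension} of $G_t$ is obtained by adding any set of edges, each inside a class of positive level. We maintain the invariant that every node has the same history after $t$ rounds in all extensions. Initially $G_0$ is a path, and $[n]$ is a single class of level $d$.

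By the invariant, the set $B$ of nodes that transmit in round $t+1$ is the same in all extensions, and so are their messages. From each class $C$ of level $\ell\ge1$ that meets $B$, we split off a new class $J\subseteq C\cap B$. The rest of $C$ keeps its level.
\begin{enumerate}
\item[(a)] If $|C\cap B|\le k$, let $J=C\cap B$ and give it level $0$.
\item[(b)] If $k<|C\cap B|\le s_{\ell-1}$, let $J=C\cap B$, give it level $\ell-1$, and put $Z=J$.
\item[(c)] If $|C\cap B|>s_{\ell-1}$, let $J$ be any $s_{\ell-1}$ nodes of $C\cap B$, give it level $\ell-1$, and put $Z=C$.
\end{enumerate}
In cases (b) and (c) we also add edges. Let $m=|J|\ge k+1$, and list $Z$ as $u_0,u_1,\dots$ with the nodes of $J$ first. Each $u_i$ \emph{chooses} the nodes $u_{(i+j)\bmod m}$ for $j\in[k]$ and is joined to them. Thus every node of $Z$ has $k$ distinct neighbors in $J$. Each node of $J$ is chosen at most $k\lceil|Z|/m\rceil\le kr$ times. Call the resulting graph $G_{t+1}$.

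We check the invariant. Every extension of $G_{t+1}$ is an extension of $G_t$, so only the feedback in round $t+1$ is in question. An added edge $uv$ can affect $v$ only if $u\in B$. In that case $u$ and $v$ lie in a class of the new partition that has positive level and meets $B$. Every such class is contained in a set $Z$ from case (b) or (c). So $v$ already has $k$ transmitting neighbors in $G_{t+1}$, and it receives noise in every extension.

A node makes at most $kT$ choices in total. It is chosen only in rounds in which its level drops, hence at most $dkr$ times. Including the initial path, $G_T$ has maximum degree at most $\Delta-1$. If the output on $G_T$ contained two nodes of one class of positive level, we could join them without changing any history or exceeding degree $\Delta$. So each such class contributes at most one node to the output. A class of level $0$ contributes at most $s_0=k+1$.

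It remains to count the classes. Name the initial class $\varnothing$. When a class is split off in round $t$ from the class named $\sigma$, name it $\sigma\cup\{t\}$ and let the remainder keep the name $\sigma$. The names are distinct subsets of $[T]$. They have size at most $d$, because each split lowers the level. Hence there are at most $\sum_{i\le d}\binom Ti\le\binom{T+d}d$ classes.
\end{proof}

For example, fix $k$ and $\delta>0$, and take $d=\lceil2/\delta\rceil$ and $r=\lceil n^{1/d}\rceil$. In polylogarithmic time, a deterministic algorithm can guarantee only polylogarithmically many independent nodes on graphs of maximum degree $n^\delta$. Yet every MIS of such a graph has $\Omega(n^{1-\delta})$ nodes.

\begin{theorem}\label{thm:ruling}
Let $k$ be a constant, $V=[n]$, and $1\le\beta\le\log n/(4\log\log n)$. Computing a $\beta$-ruling set deterministically needs $\Omega(n^{1/(4\beta)})$ rounds in the $k$-collision model. For every $\beta\ge1$, it can be done in $\lceil\beta n^{1/\beta}\rceil$ rounds of the beeping model.
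\end{theorem}

\begin{proof}
For the lower bound, put $x=n^{1/(4\beta)}\ge\log n$, $d=2\beta$ and $r=\lceil x^2\rceil$. Then $n\le r^d$. We may assume that the running time $T$ is at most $r$. The degree bound of Lemma~\ref{lem:classes} then satisfies $\Delta+1\le5k\beta r\le10k\beta x^2$. A ball of radius $\beta$ has at most $(\Delta+1)^\beta$ nodes, and the balls around the output cover the graph. Using $\binom{T+d}d\le(e(1+T/d))^d$, we get
\[
x^{4\beta}=n\le 2k\,\bigl(e(1+T/d)\bigr)^{2\beta}\,(10k\beta x^2)^\beta .
\]
Taking $2\beta$-th roots gives $x\le13k\sqrt\beta\,(1+T/(2\beta))$, and so
\[
T\ge2\sqrt\beta\,\Bigl(\frac{x}{13k}-\sqrt\beta\Bigr).
\]
Since $\beta\le\log n\le x$, this is $\Omega(x)$.

For the upper bound, let $T=\lceil\beta n^{1/\beta}\rceil$. As $\binom T\beta\ge(T/\beta)^\beta\ge n$, each identifier $u$ can be given its own set $Q_u\subseteq[T]$ of size $\beta$. All nodes start as candidates. In round $t$ a candidate $u$ beeps if $t\in Q_u$. Otherwise it listens, and it withdraws if it hears a beep.

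Adjacent nodes $u,w$ that are both candidates after round $t$ satisfy $Q_u\cap[t]=Q_w\cap[t]$. The final candidates are therefore independent. Moreover, after round $t$ every node is within distance $|Q_u\cap[t]|$ of some candidate $u$. This follows by induction: if $w$ makes $u$ withdraw in round $t$, then $|Q_w\cap[t]|=|Q_u\cap[t-1]|+1$. So the final candidates form a $\beta$-ruling set.
\end{proof}

In the range of the lower bound we have $\beta\le n^{1/(4\beta)}$, so the complexity is $n^{\Theta(1/\beta)}$. Polylogarithmic time forces $\beta=\Omega(\log n/\log\log n)$, and $\beta=\lceil\log n/\log\log n\rceil$ is reached in $O(\log^2n)$ rounds.

\section{Counting Beeps up to a Threshold}\label{sec:alg}

This section gives an algorithm that matches Corollary~\ref{cor:degree}. It needs no bound on the degrees, and its running time at a node depends only on the degree of that node. We have not optimized the logarithmic factors.

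\begin{theorem}\label{thm:alg}
In the $k$-counting model with identifiers from $[N]$, there is a deterministic MIS algorithm in which every node $v$ terminates within $O\bigl((1+\deg(v)/k)\log^{16}N\bigr)$ rounds.
\end{theorem}

Let $\lambda=\lceil\log N\rceil$ and $\eps=2^{-22}/\lambda$. Let $q$ be the least prime that is at least $\lambda/\eps$, so $q=O(\lambda^2)$. For an identifier $u$, let $f_u$ be the polynomial over $\F_q$ whose coefficients are the $\lambda$ bits of $u-1$. Two distinct such polynomials agree at fewer than $\lambda\le\eps q$ points. For a set $S$ of nodes and $\alpha,\gamma\in\F_q$, put
\[
S(\alpha,\gamma)=\{u\in S: f_u(\alpha)=\gamma\}.
\]

\paragraph{Counting.}
Apart from announcing MIS nodes, the algorithm communicates only through the following procedure. The hash functions in it come from the standard probabilistic construction of lossless expanders.

\begin{lemma}\label{lem:count}
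Suppose that all nodes know an integer $D\ge1$, called the cap, and that each knows whether it belongs to a set $S$. In $O((1+D/k)\lambda^7)$ rounds, every node $v$ can compute an integer between $(1-2\eps)\min\{m,D\}$ and $m$, where $m=|\Gamma(v)\cap S|$.
\end{lemma}

\begin{proof}
Let $R=2\lambda/\eps$ and $M=\lceil8D/(\eps k)\rceil$. For functions $\phi_1,\dots,\phi_R:[N]\to[M]$ and a set $Y\subseteq[N]$, define
\[
g(Y)=\frac1R\sum_{j\in[R]}\sum_{i\in[M]}\min\bigl\{k,\,|Y\cap\phi_j^{-1}(i)|\bigr\}.
\]
The function $g$ is monotone, and $g(Y)\le|Y|$. We claim that for some choice of the $\phi_j$, we have $g(Y)\ge(1-\eps)|Y|$ whenever $|Y|\le D$.

Choose the functions uniformly at random. Fix $Y$ of size $s\in[D]$, and reveal the $Rs$ values $\phi_j(u)$, $u\in Y$, one at a time. Call a value \emph{lost} if $\phi_j$ has already taken it at least $k$ times on $Y$. The number of lost values is $R(s-g(Y))$. Given the past, each value is lost with probability at most $D/(kM)\le\eps/8$. So the probability of at least $\eps Rs=2\lambda s$ losses is at most
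\[
\binom{Rs}{\eps Rs}(\eps/8)^{\eps Rs}\le(e/8)^{2\lambda s}<N^{-2s}.
\]
A union bound proves the claim, since $\sum_{s\ge1}N^{-s}\le1$. All nodes use the lexicographically first good choice.

There is one round for each $(\alpha,\gamma,j,i)\in\F_q^2\times[R]\times[M]$. In it the nodes $u\in S(\alpha,\gamma)$ with $\phi_j(u)=i$ beep. This takes $q^2RM=O((1+D/k)\lambda^7)$ rounds. Node $v$ listens in all rounds with $\gamma\ne f_v(\alpha)$, so it can compute
\[
\frac1q\sum_{\alpha\in\F_q}\ \sum_{\gamma\ne f_v(\alpha)}g\bigl(\Gamma(v)\cap S(\alpha,\gamma)\bigr).
\]
This number is at most $m$. For the lower bound, use monotonicity to replace $\Gamma(v)\cap S$ by a subset of size $\min\{m,D\}$. Each of its members $u$ has $f_u(\alpha)\ne f_v(\alpha)$ for at least $(1-\eps)q$ values of $\alpha$. The number is thus at least $(1-\eps)^2\min\{m,D\}$. Rounding it up preserves both bounds.
\end{proof}

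The estimate is zero exactly when $m=0$. Suppose now that the participating nodes induce a graph of maximum degree at most $D$, and that each holds a nonnegative integer of $O(\lambda)$ bits. Applying the lemma to each bit position gives every node an integer estimate of the sum $\sigma$ over its neighbors, lying in $[(1-2\eps)\sigma,\sigma]$. We call this a \emph{sum step}. It takes $O((1+D/k)\lambda^8)$ rounds.

\paragraph{Algorithm.}
Algorithm~\ref{alg:mis} doubles a degree bound $D_0$. For each value it takes a set $U$ of undecided nodes of low degree and decides all of them. It does so by repeatedly halving a bound $D$ on the maximum degree of $G[U]$. The set $H$ holds the nodes whose degree may still be too large, and \textsc{Select} finds an independent set adjacent to a constant fraction of them.

In \textsc{Join}$(I)$, the nodes of $I$ enter the MIS and beep once. All other undecided nodes listen, and those that hear a beep become inactive. Nodes decided in either way leave $U$ and $H$ and terminate. The length of every step depends only on $N$, $k$ and the loop variables, so the nodes stay synchronized.

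\begin{algorithm}[ht]
\caption{Deterministic MIS in the $k$-counting model}\label{alg:mis}
\begin{algorithmic}[1]
\For{$D_0=1,2,4,\dots,2^{\lambda+1}$}
  \State estimate the number of undecided neighbors, with cap $D_0$
  \State $U\gets$ the undecided nodes whose estimate is less than $D_0/2$
  \For{$D=D_0,D_0/2,\dots,1$}
    \State $H\gets U$
    \For{$1024\lambda$ iterations}
      \State estimate the degrees in $G[U]$, with cap $D$
      \State remove from $H$ the nodes whose estimate is less than $D/4$
      \State \textsc{Join}(\textsc{Select}$(U,H,D)$)
    \EndFor
  \EndFor
  \State \textsc{Join}$(U)$\label{line:last}
\EndFor
\end{algorithmic}
\end{algorithm}

We turn to \textsc{Select}. Within it, all neighborhoods are taken in $G[U]$. A call is \emph{valid} if $G[U]$ has maximum degree at most $D$ and every node of $H\subseteq U$ has degree at least $D/4$. Let $h_u=|\Gamma(u)\cap H|$. Each node first computes an integer estimate $a_u$ of $h_u$ by Lemma~\ref{lem:count}, so that $h_u/2\le a_u\le h_u$. Define a symmetric matrix on $U$ by
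\[
W_{uw}=|\Gamma(u)\cap\Gamma(w)\cap H|+
\begin{cases}a_u+a_w&\text{if }uw\in E,\\ 0&\text{otherwise.}\end{cases}
\]
Note that $W_{uu}=h_u$. For $y\in\{0,1,2\}^U$ we have
\[
(Wy)_u=\sum_{v\in\Gamma(u)\cap H}\ \sum_{w\in\Gamma(v)}y_w
\;+\;a_u\sum_{w\in\Gamma(u)}y_w\;+\sum_{w\in\Gamma(u)}a_wy_w .
\]
All terms are nonnegative, and the sums are nested at most twice. Hence three sum steps give each node $u$ an estimate in $[(1-4\eps)(Wy)_u,\,(Wy)_u]$.

Algorithm~\ref{alg:select} keeps a set $S$ and a number $p$, which stand for sampling each node of $S$ with probability $p$. Each pass of its main loop shrinks $S$ and doubles $p$. We write $\one_S$ for the indicator vector of $S$.

\begin{algorithm}[ht]
\caption{\textsc{Select}$(U,H,D)$}\label{alg:select}
\begin{algorithmic}[1]
\State compute the values $a_u$; \ $S\gets U$; \ $p\gets1/(64D)$
\While{$p<1$}
  \State \textbf{for} each $(\alpha,\gamma)\in\F_q^2$ \textbf{do} estimate $W\one_{S(\alpha,\gamma)}$
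  \State each $u\in S$ picks the $\alpha$ that minimizes its estimate of $(W\one_{S(\alpha,f_u(\alpha))})_u$
  \State \quad and takes the color $\chi(u)=(\alpha,f_u(\alpha))$
  \State $x\gets\one_S$
  \For{each color $c\in\F_q^2$}
    \State let $y$ be $x$ with the entries of color $c$ set to $0$, and estimate $Wy$
    \State each $u$ of color $c$, with estimate $e_u$, sets $x_u\gets2$ if $a_u\ge2pe_u$, else $x_u\gets0$
  \EndFor
  \State $S\gets\{u:x_u=2\}$; \ $p\gets2p$
\EndWhile
\State \Return the nodes of $S$ with no neighbor in $S$ \Comment{exact, by Lemma~\ref{lem:count}}
\end{algorithmic}
\end{algorithm}

\paragraph{Progress.}
For the current $S$ and $p\le1$, define
\[
\omega_u=\sum_{w\in S\setminus\{u\}}W_{uw},\qquad
A=p\sum_{u\in S}a_u,\qquad C=p^2\sum_{u\in S}\omega_u,\qquad \Phi=A-C.
\]
We first show that a pass almost preserves the potential $\Phi$. We then show that $\Phi$ starts large, and that at the end it is a lower bound on the number of nodes of $H$ that are covered.

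\begin{lemma}\label{lem:pass}
In a valid call, a pass that starts with $\Phi\ge0$ decreases $\Phi$ by at most $128\eps|H|$.
\end{lemma}

\begin{proof}
The quantities $S,p,\omega_u,A,C$ refer to the start of the pass, so $p\le1/2$. For $v\in H$ let $m_v=|\Gamma(v)\cap S|$. Then $A\le\sum_{v\in H}pm_v$ and $C\ge\sum_{v\in H}p^2m_v(m_v-1)$. Since $\Phi\ge0$,
\begin{equation}\label{eq:bounded}
C\le A\le2A-C\le\sum_{v\in H}\bigl(3pm_v-(pm_v)^2\bigr)\le\tfrac94|H|.
\end{equation}

Consider the coloring. For $u\in S$ let $z_u(\alpha)=(W\one_{S(\alpha,f_u(\alpha))})_u$. This is at most $h_u+\omega_u$ for every $\alpha$. Its average over $\alpha$ is at most $h_u+\eps\omega_u$, because distinct polynomials agree at fewer than $\eps q$ points. The $\alpha$ picked by $u$ therefore satisfies $(1-4\eps)z_u(\alpha)\le h_u+\eps\omega_u$, which gives
\[
z_u(\alpha)-h_u\le4\eps h_u+5\eps\omega_u .
\]
Every node with the color of $u$ lies in $S(\alpha,f_u(\alpha))$, and $ph_u\le a_u$. Summing over ordered pairs in $S$, we obtain
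\[
\mu:=p^2\sum_{u\ne w,\ \chi(u)=\chi(w)}W_{uw}\le4\eps A+5\eps C.
\]

Now consider the loop over colors, and let
\[
F(x)=p\sum_{u\in S}a_ux_u-p^2\sum_{\chi(u)\ne\chi(w)}W_{uw}x_ux_w .
\]
Initially $F=\Phi+\mu\ge\Phi$. The function $F$ is affine in the variables of any one color. When that color is processed, the coefficient of $x_u$ is $pa_u-2p^2(Wy)_u$. Node $u$ moves $x_u$ from $1$ by one unit, according to the sign of the estimated coefficient $pa_u-2p^2e_u$. Since $(Wy)_u\le2\omega_u$, the two coefficients differ by at most $16\eps p^2\omega_u$. Each node moves once, so the whole loop decreases $F$ by at most $16\eps C$.

At the end, $x$ is twice the indicator vector of the new set. The new potential equals $F(x)$ minus the terms of pairs with equal colors, and these total at most $4\mu$. By~\eqref{eq:bounded}, the loss is at most $16\eps C+4\mu\le52\eps A\le128\eps|H|$.
\end{proof}

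\begin{lemma}\label{lem:select}
A valid call of \textsc{Select} uses $O(\lambda^5)$ sum steps. It returns an independent set $I\subseteq U$ that is adjacent to at least $|H|/1024$ nodes of $H$.
\end{lemma}

\begin{proof}
There are $\log(64D)\le\lambda+7\le8\lambda$ passes, each with $O(q^2)=O(\lambda^4)$ sum steps. The returned set is independent by definition.

The sum $\sum_uh_u$ is the total degree of $H$, so it lies between $|H|D/4$ and $|H|D$. At the start, therefore, $A\ge|H|/512$. Also
\[
\sum_{u\ne w}W_{uw}\le|H|D^2+2D\sum_ua_u\le3|H|D^2,
\]
so $C\le3|H|/4096$ and $\Phi\ge5|H|/4096$. We have $8\lambda\cdot128\eps=1/4096$. By induction with Lemma~\ref{lem:pass}, $\Phi\ge|H|/1024$ holds after every pass.

At the end $p=1$. For $v\in H$ let $i_v=|\Gamma(v)\cap I|$. The expression $i_v-i_v(i_v-1)$ is zero if $i_v=0$ and at most one otherwise. So the number of nodes of $H$ adjacent to $I$ is at least
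\[
\sum_{u\in I}h_u-\sum_{u\ne w\in I}|\Gamma(u)\cap\Gamma(w)\cap H|
\ \ge\ \sum_{u\in S}a_u-\sum_{u\ne w\in S}W_{uw}=\Phi .
\]
The inequality holds because $h_u\ge a_u$, and because every $u\in S\setminus I$ has a neighbor $w\in S$, for which $W_{uw}$ includes the term $a_u$.
\end{proof}

\begin{lemma}\label{lem:halve}
All calls of \textsc{Select} in Algorithm~\ref{alg:mis} are valid, and $G[U]$ has no edges when line~\ref{line:last} is reached.
\end{lemma}

\begin{proof}
A node with at least $D_0$ undecided neighbors has an estimate of at least $D_0/2$. So $G[U]$ starts with maximum degree at most $D_0$.

Suppose that its maximum degree is at most $D$ when the iterations for $D$ begin. Degrees only decrease, and each estimate lies between half the degree and the degree. Hence every node of $H$ has degree at least $D/4$ when \textsc{Select} is called, and the call is valid. Also, $H$ always contains all nodes of $U$ with degree greater than $D/2$. By Lemma~\ref{lem:select}, after $1024\lambda$ iterations we have $|H|\le Ne^{-\lambda}<1$. The maximum degree is then at most $D/2$. After the iterations for $D=1$ it is zero.
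\end{proof}

\paragraph{Safety.}
By Lemmas~\ref{lem:select} and~\ref{lem:halve}, \textsc{Join} is applied only to independent sets of undecided nodes. It makes all their undecided neighbors inactive, including those outside $U$. Thus no two MIS nodes are adjacent, and every inactive node has a neighbor in the MIS.

\paragraph{Termination.}
Fix a node $v$, and take the first value $D_0>2\deg(v)$. It occurs in the outer loop, and it is at most $\max\{1,4\deg(v)\}$. If $v$ is still undecided, its estimate is less than $D_0/2$. It therefore enters $U$ and is decided by line~\ref{line:last} at the latest.

Up to that point the algorithm has gone through $O(\lambda^2)$ pairs $(D_0,D)$. Each pair has $O(\lambda)$ iterations of $O(\lambda^5)$ sum steps, and each sum step takes $O((1+\deg(v)/k)\lambda^8)$ rounds. This proves Theorem~\ref{thm:alg}.\qed

\medskip
Three questions remain open: the exact logarithmic factors in Theorem~\ref{thm:alg}, the constant in the exponent of Theorem~\ref{thm:ruling}, and whether a polynomial lower bound holds when nodes know their neighbors' identifiers in advance.

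\end{document}
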